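\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem*{thrm*}{Theorem}
\newtheorem{thrm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rmrk}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rZ}{\widetilde{\mathbb{Z}}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Lat}{\mathrm{Lat}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\op}{\mathrm{op}}
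\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Dp}{D^{<-1}_{\mathrm{perf}}(\Ab)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator*{\colim}{colim}

\title{Equivalences of Derived Exponential Functors\\ via a Natural Section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zakharov proved that, on sufficiently coconnective perfect complexes, the derived functor of an exponential functor $F$ depends only on the augmented coalgebra $F(\Z)$. We give a shorter proof, which uses no Moore spaces and produces the comparison map by a formula. It rests on one observation: for a simply connected simplicial abelian group $V$, the evaluation map from the reduced chains of $V$ to $V$ has a section that is natural in the derived category. The same formula shows that the Dold--Puppe--Thom isomorphism for $K(A,n)$, $n\ge2$, is natural in an arbitrary abelian group $A$.
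\end{abstract}

\tableofcontents

\section{Introduction}

Let $\kk$ be a commutative ring, and let $\Lat$ be the category of \emph{lattices}, that is, of finitely generated free abelian groups. An \emph{exponential functor} is a strong symmetric monoidal functor $F$ from $(\Lat,\oplus)$ to flat $\kk$-modules with the tensor product. Its value $F(\Z)$ is a Hopf algebra. Forgetting the product and the antipode, but keeping the unit, leaves an \emph{augmented coalgebra}.

We write $\Dp\subset D(\Ab)$ for the full subcategory of perfect complexes with cohomology in degrees $\le-2$, and $\Dp^\vee$ for the category of their $\Z$-linear duals. The latter contains every perfect complex with cohomology in degrees $\ge3$. On both categories the derived functor of $F$ is $\LL F(P)=NF(KP)$, where $N$ and $K$ are the Dold--Kan functors. Our purpose is to give a simple proof of the main theorem of \cite{Z}.

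\begin{thrm*}[Zakharov; see \ref{thm:main} and \ref{cor:main}]
Let $F$ and $G$ be exponential functors. Every isomorphism of augmented coalgebras $F(\Z)\simeq G(\Z)$ induces an isomorphism of symmetric monoidal functors
\[
\LL F\simeq\LL G\colon\big(\Dp^\vee,\oplus\big)\longrightarrow\big(D(\Mod(\kk)),\otimes\big).
\]
\end{thrm*}

We also prove the more general statements of \cite[\S3.3]{Z}, which concern arbitrary functors and non-invertible morphisms, in both the simplicial and the cosimplicial case.

The difficulty is easiest to describe in the simplicial case. Let $\rZ X$ denote the reduced free abelian group on a pointed simplicial set $X$. The hypothesis provides maps $\alpha_X\colon F(\rZ X)\to G(\rZ X)$, natural for maps of pointed simplicial sets, whereas one wants maps $F(V)\to G(V)$ natural for homomorphisms. In \cite{Z} the gap is closed by realization. Complexes are realized by wedges of Moore spaces, morphisms of complexes are realized by continuous maps, and these are made simplicial. The results are then assembled into a lift of $K$ to an auxiliary homotopy category.

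We realize neither complexes nor morphisms. A simplicial abelian group $V$ already has an underlying pointed simplicial set $UV$, and there is an evaluation map $\eps\colon\rZ UV\to V$. We show that for simply connected $V$ it has a section $s$ that is natural up to homotopy. The comparison map is the composite
\begin{equation}\label{eq:intro}
F(V)\xrightarrow{\ F(s)\ }F(\rZ UV)\xrightarrow{\ \alpha_{UV}\ }G(\rZ UV)\xrightarrow{\ G(\eps)\ }G(V),
\end{equation}
where $F$ and $G$ are extended to infinite rank by a colimit. It is natural because each of its three factors is. The only topological input is the Hurewicz theorem.

Since \eqref{eq:intro} requires no finiteness, it also gives the second theorem of \cite{Z} without the assumption that $A$ is finitely generated.

\begin{thrm*}[\ref{thm:dpt}]
For $n\ge2$ the Dold--Puppe--Thom isomorphism $H_*(K(A,n);\Z)\simeq\LL_*\Sym(A[n])$ is multiplicative and natural in the abelian group $A$.
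\end{thrm*}

The isomorphism itself is due to Dold and Puppe \cite[Satz 4.16]{DP}. For the earlier case of free $A$, and for the failure of naturality when $n=1$, see \cite[Appendix B]{BMT} and the introduction of \cite{Z}. Throughout, naturality refers to functors with values in a derived category. The stronger notion for diagrams of complexes is studied in \cite{ST}.

From \cite{Z} we take the statements, the idea of restricting functors to pointed sets, and the map $\alpha$ of Section~\ref{sec:dpt}. No result of that paper is used. Arguing with a natural section of a counit is the method of separable functors \cite{Ra}. The two identities satisfied by $s$ are those by which Ardizzoni and Menini characterize heavily separable right adjoints \cite[Theorem 2.1]{AM}, and the computation in Proposition~\ref{prop:transfer}(1) is of the same kind as theirs. A canonical splitting of this sort is contemplated, sceptically, in Grothendieck's discussion of a hypothetical functor $L\pi_\bullet$ \cite{Gr}.

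Section~\ref{sec:prelim} recalls standard facts. The proof of the main theorem is in Section~\ref{sec:main}, and Section~\ref{sec:dpt} treats Eilenberg--MacLane spaces.

\section{Preliminaries}\label{sec:prelim}

\subsection{Functors $F'$ and $F''$}

For a pointed set $X$ let $\rZ X=\Z[X]/\Z[\pt]$, so that $\rZ(X\vee Y)=\rZ X\oplus\rZ Y$. A functor $F\colon\Lat\to\Mod(\kk)$ gives a covariant and a contravariant functor on the category $\Fin_*$ of finite pointed sets:
\[
F'(X)=F(\rZ X),\qquad F''(X)=F\big((\rZ X)^\vee\big).
\]
These are the restrictions of $F$ to the categories called $\Ab'$ and $\Ab''$ in \cite{Z}. The following is the dual of Loday's construction, cf.\ \cite{Pi}.

\begin{lemma}\label{lem:coalg}
If $F,G$ are exponential, an isomorphism of augmented coalgebras $\theta\colon F(\Z)\to G(\Z)$ extends to a monoidal isomorphism $F''\to G''$.
\end{lemma}
\begin{proof}
On $F''(S_+)=F(\Z)^{\otimes S}$ take $\theta^{\otimes S}$. This is monoidal and commutes with bijections. Every morphism of $\Fin_*$ is a composite of wedges of bijections and of the three maps
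\[
\{1,2\}_+\xrightarrow{\text{fold}}\{1\}_+,\qquad \emptyset_+\to\{1\}_+,\qquad \{1\}_+\to\emptyset_+.
\]
The functors $F''$ and $G''$ send these to the coproduct, the counit and the unit, all of which $\theta$ preserves.
\end{proof}

\subsection{Derived functors}\label{sec:derived}

For an abelian category $\cB$, let $h\cB$ be the category of simplicial objects of $\cB$ and simplicial homotopy classes of maps. The functors $N$ and $K$ identify it with the homotopy category of non-negative chain complexes \cite[8.4.1]{We}. Cosimplicial modules are the simplicial objects of $\Mod(\kk)^\op$. Any functor applied degreewise, additive or not, preserves simplicial homotopies \cite{Do}.

To compute $\LL F(P)=NF(KP)$, one represents $P$ by a bounded complex of lattices, in degrees $\le0$ (simplicial case) or $\ge0$ (cosimplicial case). Morphisms in $D(\Ab)$ between such complexes are homotopy classes of chain maps, so $\LL F$ is a functor. If $F$ is exponential, the monoidal structure of $\LL F$ is
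\begin{equation}\label{eq:ez}
NF(KP)\otimes NF(KQ)\longrightarrow N\big(F(KP)\otimes F(KQ)\big)\simeq NF\big(K(P\oplus Q)\big),
\end{equation}
where the first arrow is the natural Eilenberg--Zilber homotopy equivalence. For the derived tensor product one precomposes with the natural map $\otimes^{L}\to\otimes$.

\begin{dfn}
Let $\cD\subset h\Ab$ be the full subcategory of degreewise free simplicial abelian groups $V$, of any rank, with $\pi_0V=\pi_1V=0$. We write $[V,W]$ for its groups of morphisms. An object $E$ of $\cD$ is \emph{pure of degree $n$} if $\pi_iE=0$ for $i\ne n$.
\end{dfn}

Thus $\cD$ is equivalent to $D^{<-1}(\Ab)$. A complex of free abelian groups is the direct sum of the two-term complexes $B_n\hookrightarrow Z_n$ formed by its boundaries and cycles. This gives two familiar facts.
\begin{itemize}
\item[(a)] Every $V\in\cD$ decomposes in $\cD$ as a coproduct $\bigoplus_{n\ge2}V^n$, with $V^n$ pure of degree $n$.
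\item[(b)] If $E$ is pure of degree $n$, there is an exact sequence, natural in $W$,
\[
0\to\Ext(\pi_nE,\pi_{n+1}W)\to[E,W]\to\Hom(\pi_nE,\pi_nW)\to0.
\]
Hence $[E,-]$ inverts every morphism that is bijective on $\pi_n$ and $\pi_{n+1}$.
\end{itemize}

Finally, for a pointed simplicial set $X$ we have $\pi_i\rZ X=\widetilde H_i(X)$, and the map $\eta_X\colon X\to\rZ X$, $x\mapsto[x]$, induces the Hurewicz homomorphism. We use the Hurewicz theorem in its usual form \cite[III.3.7]{GJ} (see also \cite[Theorem 4.32 and \S4.2, Exercise 23]{Ha}).
\begin{itemize}
\item[(c)] If $X$ is $(n-1)$-connected and $n\ge2$, then $\pi_iX\to\widetilde H_i(X)$ is surjective for $i\le n+1$.
\end{itemize}

\section{Splitting of the evaluation map}\label{sec:main}

For a simplicial abelian group $V$, let $UV$ be the underlying simplicial set, pointed by $0$, and put $TV=\rZ UV$. There are natural homomorphisms
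\[
\eps_V\colon TV\to V,\quad[v]\mapsto v,\qquad\qquad\delta_V=\rZ(\eta_{UV})\colon TV\to TTV.
\]
They satisfy $\eps_V\,\eta_{UV}=\id$ and $\eps_{TV}\,\delta_V=\id$. The functor $T$ is applied degreewise, so it preserves homotopies.

\subsection{The section}

\begin{lemma}\label{lem:lift}
Let $n\ge2$, and let $W\in\cD$ be $(n-1)$-connected. Then $TW$ is $(n-1)$-connected. If $E$ is pure of degree $n$, every morphism $E\to W$ in $\cD$ has exactly one lift along $\eps_W\colon TW\to W$.
\end{lemma}
\begin{proof}
The map $\pi_i(\eta_{UW})$ has the left inverse $\pi_i(\eps_W)$, and by (c) it is surjective for $i\le n+1$. So $\pi_i(\eps_W)$ is bijective for $i\le n+1$. This gives the first claim, and the second follows from (b).
\end{proof}

In particular, $T$ is an endofunctor of $\cD$.

\begin{prop}\label{prop:section}
There are morphisms $s_V\colon V\to TV$ in $\cD$, natural in $V\in\cD$, such that
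\[
\eps_V\,s_V=\id\qquad\text{and}\qquad T(s_V)\,s_V=\delta_V\,s_V .
\]
\end{prop}
\begin{proof}
For pure $E$, let $\sigma_E\colon E\to TE$ be the unique lift of the identity. For each $V$ choose a decomposition as in (a), with inclusions $i_n\colon V^n\to V$, and define $s_V$ by
\[
s_V\,i_n=T(i_n)\,\sigma_{V^n}.
\]
Then $\eps_Vs_Vi_n=i_n$ for all $n$, so $\eps_Vs_V=\id$.

To prove naturality, let $f\colon V\to W$ be a morphism and fix $n$. Let $j$ be the inclusion of $W'=\bigoplus_{m\ge n}W^m$ in $W$, and let $s'$ be the section of $\eps_{W'}$ defined by this decomposition. By construction $s_Wj=T(j)s'$. By (b) we can write $fi_n=jg$ with $g\colon V^n\to W'$. Both $s'g$ and $T(g)\sigma_{V^n}$ lift $g$, so they are equal by Lemma~\ref{lem:lift}. Therefore
\[
s_W\,f\,i_n=T(j)\,s'g=T(jg)\,\sigma_{V^n}=T(f)\,s_V\,i_n .
\]
As $n$ is arbitrary, $s_Wf=T(f)s_V$.

Both sides of the second identity are natural in $V$, so by (a) we may assume that $V$ is pure of degree $n$. Then $TV$ is $(n-1)$-connected, and
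\[
\eps_{TV}\,T(s_V)\,s_V=s_V\,\eps_V\,s_V=s_V=\eps_{TV}\,\delta_V\,s_V .
\]
So both sides lift $s_V$ along $\eps_{TV}$, and they are equal by Lemma~\ref{lem:lift}.
\end{proof}

\subsection{Transfer of natural transformations}

Let $\cS$ be the category of connected pointed simplicial sets with $H_1=0$, and pointed simplicial maps. Then $\rZ$ is a functor $\cS\to\cD$, and $UV\in\cS$ for $V\in\cD$.

\begin{prop}\label{prop:transfer}
Let $\Phi,\Psi\colon\cD\to\cC$ be functors to any category, and let $\alpha\colon\Phi\rZ\to\Psi\rZ$ be a natural transformation of functors on $\cS$. Then
\[
\alpha^\sharp_V=\Psi(\eps_V)\circ\alpha_{UV}\circ\Phi(s_V)
\]
defines a natural transformation $\alpha^\sharp\colon\Phi\to\Psi$, with the following properties.
\begin{enumerate}
\item[(1)] The operation $\sharp$ preserves identities and composition. In particular $\alpha^\sharp$ is invertible if $\alpha$ is.
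\item[(2)] Suppose that $\cC$ is monoidal, that $\Phi$ is equipped with natural maps $\Phi(V\oplus W)\to\Phi V\otimes\Phi W$ and a map $\Phi(0)\to\mathbf 1$, and likewise for $\Psi$. If $\alpha$ commutes with these maps, so does $\alpha^\sharp$.
\end{enumerate}
\end{prop}
\begin{proof}
Every morphism $f$ of $\cD$ is represented by a homomorphism, which is in particular a pointed simplicial map. Hence $\alpha$ commutes with $T(f)$, and all three factors of $\alpha^\sharp_V$ are natural in $V$.

(1) Identities are preserved because $\eps_Vs_V=\id$. The transformation $\alpha$ commutes with $T(s_V)$, and also with $\delta_V=\rZ(\eta_{UV})$. Since $s_V\eps_V=\eps_{TV}T(s_V)$, Proposition~\ref{prop:section} gives
\begin{align*}
\Psi(s_V)\,\alpha^\sharp_V
&=\Psi(\eps_{TV})\,\alpha_{UTV}\,\Phi\big(T(s_V)\,s_V\big)
=\Psi(\eps_{TV})\,\alpha_{UTV}\,\Phi(\delta_V\,s_V)\\
&=\Psi(\eps_{TV}\,\delta_V)\,\alpha_{UV}\,\Phi(s_V)
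=\alpha_{UV}\,\Phi(s_V).
\end{align*}
For $\beta\colon\Psi\rZ\to\Theta\rZ$, composing this equality with $\Theta(\eps_V)\beta_{UV}$ on the left yields $\beta^\sharp_V\alpha^\sharp_V=(\beta\alpha)^\sharp_V$.

(2) Let $k\colon UV\vee UW\to U(V\oplus W)$ be the inclusion of the axes. Naturality of $s$ and $\eps$ for the inclusions of the two summands says that
\[
s_{V\oplus W}=\rZ(k)\,(s_V\oplus s_W),\qquad\eps_{V\oplus W}\,\rZ(k)=\eps_V\oplus\eps_W .
\]
Since $\alpha$ commutes with $\rZ(k)$, we obtain
\[
\alpha^\sharp_{V\oplus W}=\Psi(\eps_V\oplus\eps_W)\circ\alpha_{UV\vee UW}\circ\Phi(s_V\oplus s_W).
\]
The structure maps intertwine these three factors with $\Psi(\eps_V)\otimes\Psi(\eps_W)$, with $\alpha_{UV}\otimes\alpha_{UW}$, and with $\Phi(s_V)\otimes\Phi(s_W)$, respectively. So they intertwine $\alpha^\sharp_{V\oplus W}$ with $\alpha^\sharp_V\otimes\alpha^\sharp_W$. For the unit, note that $\alpha^\sharp_0=\alpha_\pt$.
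\end{proof}

\subsection{Equivalence of left derived functors}

\begin{thrm}\label{thm:main}
Let $F,G\colon\Lat\to\Mod(\kk)$ be functors.
\begin{enumerate}
\item[(i)] A morphism $F'\to G'$ induces a morphism $\LL F\to\LL G$ of functors on $\Dp$.
\item[(ii)] A morphism $F''\to G''$ induces a morphism $\LL F\to\LL G$ of functors on $\Dp^\vee$.
\end{enumerate}
Both constructions preserve identities and composition, hence isomorphisms. If $F,G$ are exponential and the given morphism is monoidal, then so is the induced one.
\end{thrm}
\begin{proof}
We treat both cases at once by defining functors $\Phi,\Psi\colon\Lat\to\cB$ as follows:
\[
\begin{array}{llll}
\text{(i)}&\cB=\Mod(\kk),&\Phi(L)=F(L),&\Psi(L)=G(L);\\[2pt]
\text{(ii)}&\cB=\Mod(\kk)^\op,&\Phi(L)=G(L^\vee),&\Psi(L)=F(L^\vee).
\end{array}
\]
The given morphism is then a transformation $\alpha\colon\Phi\rZ\to\Psi\rZ$ of functors $\Fin_*\to\cB$.

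Extend $\Phi$ to all free abelian groups by $\Phi(A)=\colim_{L\subset A}\Phi(L)$, where $L$ runs over the finitely generated subgroups and the colimit is taken in $\cB$. Extend $\Psi$ in the same way. For a pointed set $X$, the subgroups $\rZ Y$ with $Y\subset X$ finite and pointed are cofinal in $\rZ X$. So $\alpha$ extends to all pointed sets, compatibly with composition. In the exponential case, the subgroups $L\oplus M$ are cofinal in $A\oplus B$, so the maps
\[
\Phi(L\oplus M)\simeq\Phi(L)\otimes\Phi(M)\to\Phi(A)\otimes\Phi(B)
\]
in $\cB$ define a natural map $\Phi(A\oplus B)\to\Phi(A)\otimes\Phi(B)$, and likewise for $\Psi$. If $\alpha$ commutes with these maps on finite pointed sets, it does so on all pointed sets, by passage to the colimit.

Applied degreewise, $\Phi$ and $\Psi$ become functors $\cD\to h\cB$, and $h\cB$ is monoidal under the degreewise tensor product. Proposition~\ref{prop:transfer} provides $\alpha^\sharp\colon\Phi\to\Psi$. Evaluate it at $V=KP$ in case (i), and at $V=(KP)^\vee=K(P^\vee)$ in case (ii). In each case $V$ lies in $\cD$ and consists of lattices, on which the extensions have changed nothing. So $\alpha^\sharp_V$ is a homotopy class of simplicial, respectively cosimplicial, maps
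\[
F(KP)\longrightarrow G(KP),
\]
natural in $P$. Applying $N$ gives the required morphism $\LL F\to\LL G$. It is compatible with identities and composition by \ref{prop:transfer}(1). It is monoidal by \ref{prop:transfer}(2) and the naturality of the Eilenberg--Zilber map in \eqref{eq:ez}.
\end{proof}

\begin{cor}\label{cor:main}
For exponential functors $F,G$, an isomorphism of augmented coalgebras $F(\Z)\simeq G(\Z)$ induces an isomorphism of symmetric monoidal functors $\LL F\simeq\LL G$ on $\Dp^\vee$. In particular $\LL F(P)\simeq\LL G(P)$ as Hopf algebra objects, naturally in $P$.
\end{cor}
\begin{proof}
Combine Lemma~\ref{lem:coalg} with Theorem~\ref{thm:main}(ii). The Hopf operations are induced by the sum, the diagonal, $-\id$ and the zero maps of $P$, so any monoidal natural transformation preserves them.
\end{proof}

\begin{rmrk}\label{rmrk:moore}
The construction agrees with the one by Moore spaces. Let $M=\bigvee_nM_n$, where $M_n\in\cS$ has reduced homology only in degree $n$, and put $V=\rZ M$. On the pure summand $\rZ M_n$, the map $\rZ(\eta_{M_n})$ lifts the identity, so it equals $\sigma_{\rZ M_n}$. Hence $s_V=\rZ(\eta_M)$. This morphism commutes with $\alpha$, and therefore $\alpha^\sharp_V=\alpha_M$.
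\end{rmrk}

\section{Naturality of the Dold--Puppe--Thom isomorphism}\label{sec:dpt}

Write $\Z[A]$ for the group ring of $A$. For $V\in\cD$, the complex $N\Z[V]$ is the normalized chain complex of the generalized Eilenberg--MacLane space $UV$, while $N\Sym(V)$ computes $\LL\Sym(NV)$.

For a pointed simplicial set $X$, let $\SP^\infty X\subset\rZ X$ be the submonoid generated degreewise by $X$. We use the simplicial form of the Dold--Thom theorem \cite{DT,Sp}: if $X$ is connected, this inclusion is a weak equivalence.

\begin{thrm}\label{thm:dpt}
There is a monoidal isomorphism $N\Sym(V)\simeq N\Z[V]$ of functors $\cD\to D(\Ab)$. In particular, for $n\ge2$ there is an isomorphism of graded rings
\[
\LL_*\Sym(A[n])\simeq H_*(K(A,n);\Z),
\]
natural in the abelian group $A$.
\end{thrm}
\begin{proof}
As in \cite[\S4]{Z}, consider the degreewise ring homomorphism
\[
\alpha_X\colon\Sym(\rZ X)\longrightarrow\Z[\rZ X],\qquad x\mapsto[x]-1\quad(x\in X).
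\]
It is natural in $X$, and $\alpha_{X\vee Y}=\alpha_X\otimes\alpha_Y$. In each degree $\Z[\SP^\infty X]$ is the polynomial ring on the elements $[x]$ with $x\ne\pt$, so $\alpha_X$ is an isomorphism onto this subring. By the Dold--Thom theorem, $N\alpha_X$ is invertible in $D(\Ab)$ for all $X\in\cS$. Now apply Proposition~\ref{prop:transfer} with $\cC=D(\Ab)$, $\Phi=N\Sym$ and $\Psi=N\Z[-]$, the structure maps being given by the Eilenberg--Zilber equivalence.

For the second statement, take $V=KP$ with $P$ a free resolution of $A[n]$. On both sides the product is induced by the sum $V\oplus V\to V$.
\end{proof}

By Remark~\ref{rmrk:moore}, this isomorphism is the one obtained from any Moore space for $A$, as in \cite{DP,Z}. Taking the derived tensor product with a ring $R$ gives the statement with coefficients in $R$.

\end{document}
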